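\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}

\title{Irreducibility of perturbations of the set of $k$-th powers modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30, 11P70, 11T06}
\keywords{additive decomposition, multiplicative decomposition, power residues, Stepanov's method}

\begin{document}

\begin{abstract}
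Conjectures of Erd\H{o}s and of Hajdu and S\'ark\"ozy, now proved, say that small perturbations of the squares are not sumsets and that small perturbations of the shifted $k$-th powers are not product sets. We study their analogues modulo a large prime $p$. If one deletes up to $(1/8-\varepsilon)p$ of the quadratic residues and adds $o(p^{2/3})$ other elements, then the resulting set is not a nontrivial sumset, and the constant $1/8$ is optimal. One may add $o(p)$ elements if they are counted with their number of representations. We prove such a result, with the optimal constant, for every large proper subgroup of $\F_p^*$, and also for multiplicative decompositions of its nonzero shifts.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and $G$ is a subgroup of $\F_p^*$ of index $k\geq 2$ and order $t=(p-1)/k$. Thus $G$ consists of the nonzero $k$-th powers. A subset of $\F_p$ is \emph{additively reducible} if it equals $A+B$ for some $A,B\subset\F_p$ with $|A|,|B|\geq 2$. A subset of $\F_p^*$ is \emph{multiplicatively reducible} if it equals $AB$ for some $A,B\subset \F_p^*$ with $|A|,|B|\geq 2$. Otherwise the set is additively, or multiplicatively, \emph{irreducible}.

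Over the integers, the irreducibility of sets of powers is known to be stable. Erd\H{o}s conjectured that one cannot turn the squares into a sumset by changing $o(X^{1/2})$ elements up to $X$, and S\'ark\"ozy and Szemer\'edi \cite{SS65} proved a slightly weaker statement. Hajdu and S\'ark\"ozy \cite{HS20} made the corresponding conjecture for product sets and shifted $k$-th powers, which Yip \cite{Y} proved for $k\geq 3$. Hu and Yip \cite{HY} have since settled both conjectures in full.

Yip \cite{Y} singled out the finite field version of Erd\H{o}s' conjecture as an apparently harder problem. One reason is that the arguments over the integers depend on the sparseness of the powers, while the quadratic residues fill half of $\F_p$. In this setting even the following statement, which allows no perturbation at all, has been difficult.

\begin{conj}[S\'ark\"ozy \cite{S12,S14}]\label{conj:S}
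Let $k=2$ and let $p$ be sufficiently large. Then $G$ is additively irreducible, and $(G+\lambda)\setminus\{0\}$ is multiplicatively irreducible for each $\lambda\in\F_p^*$.
\end{conj}

Hanson and Petridis \cite{HP} showed that
\begin{equation}\label{eq:HP}
A+B\subset G\quad\Longrightarrow\quad |A||B|\leq t.
\end{equation}
Kalmynin \cite{K} proved the additive part of Conjecture~\ref{conj:S} by analyzing the case of equality in \eqref{eq:HP}, and Rudnev and Tyrrell \cite{RT} treated general subgroups. For work on the multiplicative part, see \cite{KYY,Yoo}. Cochrane, Yip, and Yoo \cite{CYY} obtained a stability theorem, with which they lowered the Hanson--Petridis bound $(1+\sqrt{2p-1})/2$ for Paley cliques to $(1+\sqrt{2p-17})/2$ for $p>41$. Once a positive proportion of $G$ is deleted, however, \eqref{eq:HP} need no longer be close to an equality.

Our main result determines how much of $G$ a sumset can cover if it lies almost entirely in $G$.

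\begin{thm}\label{thm:add}
For every $\varepsilon>0$ there are $\delta>0$ and $t_0$, depending only on $\varepsilon$, such that the following holds whenever $t\geq t_0$. Let $A,B\subset\F_p$ with $|A|,|B|\geq 2$, and assume at least one of the following:
\begin{enumerate}[\rm(i)]
\item $a+b\notin G$ for at most $\delta|A||B|$ pairs $(a,b)\in A\times B$;
\item $|(A+B)\setminus G|\leq\delta t^{2/3}$.
\end{enumerate}
Then
\[
|A+B|\leq\Big(\frac2k-\frac1{k^2}+\varepsilon\Big)t.
\]
\end{thm}

The same proof gives a finite field counterpart of the conjecture of Hajdu and S\'ark\"ozy.

\begin{thm}\label{thm:mult}
Theorem~\ref{thm:add} remains true, uniformly in $\lambda\in\F_p^*$, if we take $A,B\subset\F_p^*$, replace sums by products, and replace $G$ by $(G+\lambda)\setminus\{0\}$.
\end{thm}

Since $1-2/k+1/k^2=(1-1/k)^2$, we obtain the following.

\begin{cor}\label{cor:main}
Fix $\varepsilon>0$ and let $t\to\infty$. If we delete at most $((1-1/k)^2-\varepsilon)t$ elements from $G$ and add $o(t^{2/3})$ elements, then the resulting set is additively irreducible. The same changes to $(G+\lambda)\setminus\{0\}$, made inside $\F_p^*$ with $\lambda\neq0$, produce a multiplicatively irreducible set.
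\end{cor}

The constants are optimal for each $k$. Indeed, let $A=\{x: x,x+1\in G\}$ and $B=\{0,1\}$. Then $A+B$ consists of the elements of $G$ with a neighbor in $G$, and there are $(2/k-1/k^2+o(1))t$ of these. Lemma~\ref{lem:small} verifies this and gives a similar multiplicative example. In particular, the largest nontrivial sumset inside the quadratic residues has size $(3/8+o(1))p$.

Corollary~\ref{cor:main} contains both parts of Conjecture~\ref{conj:S}. For large $t$, Theorem~\ref{thm:add} also recovers the facts that $G\cup\{0\}$ is not a difference set \cite{K} and that $G$ is not a restricted sumset \cite{YY}. For the latter, use (i): only the diagonal pairs can have their sum outside $G$.

The key ingredient is Proposition~\ref{prop:key}. It improves \eqref{eq:HP} to $|A||B|=o(t)$ as soon as both sizes tend to infinity, however slowly, and it only requires almost all sums to lie in $G$. Passing the square-root threshold is not in itself new: the recent preprint \cite{Paley} does so for Paley cliques, reaching sizes of about $p^{2/5}$, and for bilinear character sums. That work also uses linear relations with polynomial coefficients of low degree. We need a statement that is uniform in $G$ and in the ratio $|A|/|B|$ and that tolerates a fixed proportion of exceptions. We prove it from scratch by a variant of Stepanov's method \cite{St}.

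We do not obtain the finite field version of Erd\H{o}s' conjecture in its strongest form. Hypothesis (i) gives it when the added elements are counted with multiplicity: $A+B$ cannot cover $(1-o(1))t$ elements of $G$ while only $o(t)$ pairs have their sum outside $G$. When the added elements are counted as a set, we allow $o(t^{2/3})$ of them rather than $o(t)$. The possibility left open is that $o(t)$ added elements account for a positive proportion of all pairs $(a,b)$.

\section{Forbidden dense rectangles}\label{sec:key}

This section is devoted to the following proposition. Recall that $2t<p$.

\begin{prop}\label{prop:key}
For every $\eta\in(0,1]$ there are $\delta=\delta(\eta)\in(0,1)$ and $N_0=N_0(\eta)$ with the following property. Let $A,B\subset\F_p$ satisfy $|A|\geq|B|\geq N_0$ and $|A||B|\geq\eta t$, and let $u\colon A\to\F_p^*$ be any function. Then $(a+b)^t\neq u(a)$ for at least $\delta|A||B|$ pairs $(a,b)\in A\times B$.
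\end{prop}

Here is the plan. We count dimensions to find linear relations among high powers of the products $(y+b_1)\cdots(y+b_\ell)$ with $b_i\in B$. If the proposition fails, then the elements of $A$ allow us to show that the relations survive when we keep only the terms with a prescribed value of one coordinate $b_i$. After $\ell$ such steps a single nonzero term remains, which is absurd.

We need two lemmas. The first provides multipliers that cancel poles and exceptional pairs and can be removed afterwards. The idea of interpolating a polynomial and then using its coprimality with its derivatives was suggested by Lewko's proof \cite{L} of the Szemer\'edi--Trotter theorem over arbitrary fields.

\begin{lem}\label{lem:mult}
Let $\mu\geq1$ be an integer, let $Z\subset\F_p^2$, and let $\omega(x,b)$ be a positive integer for each $(x,b)\in Z$. Suppose that
\[
\Delta:=\frac1\mu\sum_{(x,b)\in Z}(\omega(x,b)+\mu)<p.
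\]
Then there are a set $X\subset\F_p$ with $|X|\leq\mu$ and polynomials $K_0,\dots,K_\mu\in\F_p[w,z]$, of degree at most $\Delta$ in $w$ and at most $\mu$ in $z$, such that:
\begin{enumerate}[\rm(a)]
\item $(w-x)^{\omega(x,b)}$ divides $K_j(w,b)$ for all $j$ and all $(x,b)\in Z$ with $b\notin X$;
\item $\sum_jU_jK_j=1$ for some $U_j\in\F_p(w)[z]$ of degree at most $\mu$ in $z$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomials obeying the two degree bounds form a space of dimension $(\lfloor\Delta\rfloor+1)(\mu+1)>\mu\Delta$. So this space contains some $K\neq0$ such that $(w-x)^{\omega(x,b)+\mu}$ divides $K(w,b)$ for all $(x,b)\in Z$. Write $K=C(z)K_0(w,z)$, where $K_0$ has no nonconstant factor in $\F_p[z]$. Let $X$ be the set of roots of $C$ in $\F_p$, and put $K_j=\partial_w^jK_0$. Then (a) holds.

We check that the $K_j$ have no common factor in $\F_p(w)[z]$. By Gauss's lemma, it suffices to consider an irreducible factor $\pi\in\F_p[w,z]$ of $K_0$ that involves $z$. It also involves $w$, and $\deg_w\pi<p$, so $\pi\nmid\partial_w\pi$. Write $K_0=\pi^j\kappa$ with $\pi\nmid\kappa$. Comparing degrees gives $j\leq\mu$ and $j<p$. Hence
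\[
K_j\equiv j!\,(\partial_w\pi)^j\kappa\not\equiv0\pmod\pi.
\]
It follows that $\sum_jU_jK_j=1$ for some $U_j\in\F_p(w)[z]$. Reducing $U_1,\dots,U_\mu$ modulo $K_0$ and adjusting $U_0$ gives the degree bounds in (b).
\end{proof}

The second lemma is a standard fact about Pad\'e approximation to a binomial.

\begin{lem}\label{lem:pade}
Let $d,T$ be integers with $0\leq d<T$ and $T+d<p$. If $U,V\in\F_p[s]$ have degree at most $d$ and $s^{2d+2}$ divides $U+(1+s)^TV$, then $V=0$.
\end{lem}

\begin{proof}
Write $V=\sum_{i=0}^dv_i(1+s)^i$. Differentiating $d+1$ times shows that $s^{d+1}$ divides
\[
\sum_{i=0}^dv_i(T+i)(T+i-1)\cdots(T+i-d)(1+s)^i.
\]
This polynomial has degree at most $d$, so it is zero. All the integer factors lie in $[1,p-1]$, so each $v_i$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix an integer $\ell\geq5$ with $2^\ell\geq10^5\ell^8/\eta$, and put $\delta=1/(400\ell^4)$. We take $N_0$ sufficiently large in terms of $\ell$ and $\eta$. Call $(a,b)$ \emph{good} if $(a+b)^t=u(a)$, and \emph{bad} otherwise. Suppose that there are fewer than $\delta|A||B|$ bad pairs. Each $a$ lies in at most $t$ good pairs, so $t\geq N_0/2$.

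\smallskip
\noindent\emph{Parameters.} Put
\[
\nu=\min\{|B|,\lfloor\sqrt t\rfloor\},\quad
r=\min\{\lfloor|A|/2\rfloor,\lfloor t/\nu\rfloor\},\quad
\mu=\Big\lfloor\frac{\nu}{24\ell^3}\Big\rfloor,\quad n=12\ell^2\mu.
\]
The numbers $\nu,r,\mu$ tend to infinity with $N_0$. Checking the cases in the two minima gives $\eta t/4\leq r\nu\leq t$, and therefore
\[
\frac{\eta t}{192\ell^3}\leq r\mu\leq\frac{t}{24\ell^3}.
\]
Next, put
\[
m=\Big\lfloor\frac{r\mu}{50\ell^4}\Big\rfloor,\quad T=t+m,\quad d=(\ell+1)m,\quad M=2d+2,\quad e=\Big\lceil\frac{6\ell t}{r}\Big\rceil.
\]
For $N_0$ large, we have
\begin{equation}\label{eq:par}
m\geq\frac{\eta t}{19200\ell^7},\qquad \mu\leq e\leq\frac{7\ell t}{r}\leq m,\qquad M+\mu\leq3\ell m\leq t.
\end{equation}
In particular $\mu<t$, $d<T$, and $T+d\leq2t<p$.

By averaging, there is $B'\subset B$ of size $\ell n\leq\nu/2$ such that $A\times B'$ contains at most $\delta|A|\ell n$ bad pairs. The set $A\setminus(-B')$ has at least $|A|/2$ elements. It therefore has a subset $A'$ of size $r$ for which the number $\beta$ of bad pairs in $A'\times B'$ satisfies
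\[
\beta\leq2\delta r\ell n\leq\frac{r\mu}{16\ell}.
\]
Split $B'$ into disjoint sets $B_1,\dots,B_\ell$ of size $n$.

\smallskip
\noindent\emph{Multipliers.} We apply Lemma~\ref{lem:mult} twice for each $1\leq i\leq\ell$.

First, prescribe the order $M$ at $(-b,b)$ for each $b\in B_i$, and the order $\mu$ at each bad pair $(a,b)\in A'\times B_i$. Denote the resulting polynomials by $K_{i,j}$ and the value of $\Delta$ by $\Delta_i$. Then
\begin{equation}\label{eq:K}
\sum_i\Delta_i=12\ell^3(M+\mu)+2\beta\leq36\ell^4m+\frac{r\mu}{8\ell}\leq\frac34r\mu.
\end{equation}
Second, prescribe the order $e$ at each bad pair in $A'\times B_i$. Denote the resulting polynomials by $L_{i,j}$ and the value of $\Delta$ by $\Delta_i'$. Then
\begin{equation}\label{eq:L}
\sum_i\Delta_i'=\frac{(e+\mu)\beta}{\mu}\leq\frac{re}{8\ell}\leq t.
\end{equation}
Both sums are less than $p$, so the lemma does apply. Remove the two exceptional sets from $B_i$ to obtain $B_i^*$, of size at least $n-2\mu\geq8\ell^2\mu$. Put $\Omega=B_1^*\times\cdots\times B_\ell^*$. All sums over $\bb=(b_1,\dots,b_\ell)$ below run over $\Omega$. Note that the coordinates of each $\bb\in\Omega$ are distinct.

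Let $\cP_h$ be the space of polynomials in $\F_p[z_1,\dots,z_\ell]$ of degree less than $h$ in each variable. Multiplying the identities in Lemma~\ref{lem:mult}(b) over all $i$ gives the following.
\begin{itemize}
\item[$(*)$] Every element of $\cP_{h-\mu}$ is an $\F_p(w)$-linear combination of polynomials of the form $Q\prod_iK_{i,j_i}(w,z_i)$ with $Q\in\cP_h$. The same holds with $L$ in place of $K$.
\end{itemize}

\smallskip
\noindent\emph{Two kinds of relations.} By a \emph{family} we mean a tuple $c=(c_\bb)_{\bb\in\Omega}$ of polynomials in $\F_p[y]$ of degree less than $m$. Given a family, write
\[
f_\bb(y)=\prod_{i=1}^\ell(y+b_i),\qquad Y_\bb(y)=c_\bb(y)f_\bb(y)^T,\qquad Y_\bb(w+s)=\sum_jY_\bb^{[j]}(w)s^j.
\]
For $j\leq T$, the polynomial $Y_\bb^{[j]}$ is divisible by $f_\bb^{T-j}$ and has degree less than $m+\ell T-j$.

We say that $c$ has property $\cR(h)$ if
\[
\sum_\bb Q(\bb)Y_\bb(y)=0\qquad\text{for all }Q\in\cP_h.
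\]
We say that $c$ has property $\cJ(\sigma,j,h)$ if, in the ring $\F_p(w)[s]$,
\begin{equation}\label{eq:J}
\sum_\bb Q(\bb)Y_\bb(w+s)f_\bb(w)^{\sigma-t}\equiv0\pmod{s^j}\qquad\text{for all }Q\in\cP_h.
\end{equation}
By linearity, these relations remain valid when the coefficients of $Q$ depend on the other variables. The next four claims take us from $\cR$ to $\cJ$ and back.

\begin{claim}\label{cl:1}
If $c$ has $\cR(h)$, then $c$ has $\cJ(\mu,M+\mu,h-3\mu)$.
\end{claim}

\begin{poc}
Let $0\leq j<M+\mu$, and let $W(w,z)=Q(z)\prod_iK_{i,j_i}(w,z_i)$ with $Q\in\cP_{h-2\mu}$. By $(*)$, it suffices to show that
\[
F(w)=\sum_\bb W(w,\bb)Y_\bb^{[j]}(w)f_\bb(w)^{\mu-t}
\]
is zero. Any pole of $Y_\bb^{[j]}f_\bb^{\mu-t}$ at $-b_i$ has order at most $j-m-\mu<M$, so it is cancelled by $K_{i,j_i}(w,b_i)$. Thus $F$ is a polynomial, and by \eqref{eq:K},
\[
\deg F\leq\tfrac34r\mu+m+\ell(m+\mu)\leq\tfrac34r\mu+3\ell m<r\mu.
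\]

Fix $a\in A'$, so that $f_\bb(a)\neq0$ for all $\bb$, and put
\[
\rho_a(w,z)=\sum_{v=0}^{\mu-1}\binom{\mu-t}{v}(a+z)^{\mu-v}(w-a)^v.
\]
If $(a,b)$ is good, then the binomial series gives
\[
(w+b)^{\mu-t}\equiv u(a)^{-1}\rho_a(w,b)\pmod{(w-a)^\mu}.
\]
If some $(a,b_i)$ is bad, then $(w-a)^\mu$ divides $W(w,\bb)$. Using one of these two facts for each term, we get
\[
F(w)\equiv u(a)^{-\ell}\sum_\bb Y_\bb^{[j]}(w)\,W(w,\bb)\prod_i\rho_a(w,b_i)\pmod{(w-a)^\mu}.
\]
The polynomial $W(w,z)\prod_i\rho_a(w,z_i)$ has degree less than $h$ in each $z_i$. Moreover, $\cR(h)$ implies that $\sum_\bb Q'(\bb)Y_\bb^{[j]}=0$ for all $Q'\in\cP_h$. So the right-hand side is zero. Hence $F$ vanishes to order at least $\mu$ at each of the $r$ points of $A'$, and $F=0$.
\end{poc}

Let $D(z)=\prod_{i<i'}(z_i-z_{i'})^2$, which does not vanish on $\Omega$.

\begin{claim}\label{cl:2}
Let $0\leq\sigma<\mu$. If $c$ has $\cJ(\sigma+1,j+1,h)$, then the family $(D(\bb)c_\bb)_\bb$ has $\cJ(\sigma,j,h-2\ell)$.
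\end{claim}

\begin{poc}
Put $\Phi_\bb=Y_\bb(w+s)f_\bb(w)^{\sigma-t}$. The hypothesis says that
\[
\sum_\bb Q(\bb)f_\bb(w)\Phi_\bb\equiv0\pmod{s^{j+1}}\qquad(Q\in\cP_h).
\]
Apply $\partial_w-\partial_s$, which annihilates $Y_\bb(w+s)$. Since $p\nmid\sigma+1-t$, we obtain
\[
\sum_\bb Q(\bb)f_\bb'(w)\Phi_\bb\equiv0\pmod{s^j}\qquad(Q\in\cP_h).
\]
The resultant in $w$ of $f=\prod_i(w+z_i)$ and $\partial_wf$ is $\pm D$. So $D=Uf+V\partial_wf$, where the coefficients of $U$ and $V$ as polynomials in $w$ are, up to sign, minors of size $2\ell-2$ of the Sylvester matrix. The entries of that matrix have degree at most $1$ in each $z_i$. Thus, for $Q\in\cP_{h-2\ell}$, we may apply the first congruence to $QU$ and the second to $QV$. Their sum is the required relation.
\end{poc}

\begin{claim}\label{cl:3}
Let $1\leq i\leq\ell$ and $b\in B_i^*$. If $c$ has $\cJ(0,M,h)$, then the family obtained by replacing $c_\bb$ with $0$ whenever $b_i\neq b$ has $\cJ(0,m,h)$.
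\end{claim}

\begin{poc}
Fix $Q\in\cP_h$. Write the sum in \eqref{eq:J}, with $\sigma=0$, as $F_0+F_1$, where $F_1$ collects the terms with $b_i=b$. We expand in $x=w+b$ and $s$. If $b_i\neq b$, then no coordinate of $\bb$ equals $b$, and $f_\bb(w)$ is a unit in $\F_p[[x]]$. If $b_i=b$, then $f_\bb(w)$ is $x$ times a unit. Therefore
\[
F_0\in\F_p[[x]][s],\qquad F_1=(x+s)^Tx^{-t}\Psi\quad\text{with }\Psi\in\F_p[[x]][s].
\]
Let a subscript $(v)$ denote the homogeneous part of degree $v$ in $x$ and $s$. The factor $(x+s)^Tx^{-t}$ is homogeneous of degree $m$. Taking homogeneous parts in $F_0+F_1\equiv0\pmod{s^M}$ and setting $x=1$ gives
\[
F_{0,(v)}(1,s)+(1+s)^T\Psi_{(v-m)}(1,s)\equiv0\pmod{s^{2d+2}}.
\]
By Lemma~\ref{lem:pade}, $\Psi_{(v-m)}=0$ for all $v\leq d$. So $F_1$ contains no monomial $x^vs^j$ with $v+j\leq d$.

On the other hand, for $j<m$ the coefficient of $s^j$ in $F_1$ is a linear combination of the functions $Y_\bb^{[j]}f_\bb^{-t}$. These are polynomials in $x$ of degree less than $m+\ell m-j=d-j$. So this coefficient is zero, as required.
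\end{poc}

\begin{claim}\label{cl:4}
If $c$ has $\cJ(0,m,h)$, then $c$ has $\cR(h-2\mu)$.
\end{claim}

\begin{poc}
Let $W(y,z)=Q(z)\prod_iL_{i,j_i}(y,z_i)$ with $Q\in\cP_{h-\mu}$. By $(*)$, it suffices to show that the polynomial $F(y)=\sum_\bb W(y,\bb)Y_\bb(y)$ is zero. By \eqref{eq:L},
\[
\deg F\leq t+m+\ell T<6\ell t\leq re.
\]
Fix $a\in A'$ and set $w=a$ in \eqref{eq:J}. Since $e\leq m$ and $W(a+s,z)$ has degree less than $h$ in each $z_i$, we get
\[
\sum_\bb W(a+s,\bb)Y_\bb(a+s)f_\bb(a)^{-t}\equiv0\pmod{s^e}.
\]
If all the pairs $(a,b_i)$ are good, then $f_\bb(a)^{-t}=u(a)^{-\ell}$. Otherwise $s^e$ divides $W(a+s,\bb)$. It follows that $s^e$ divides $F(a+s)$. Thus $F$ vanishes to order at least $e$ at $r$ points, and $F=0$.
\end{poc}

\noindent\emph{Conclusion.} Put $h_0=4\ell^2\mu$. Property $\cR(h_0)$ amounts to at most $h_0^\ell(m+\ell T)$ homogeneous linear equations in the coefficients of $c$, of which there are $m|\Omega|\geq m(2h_0)^\ell$. By \eqref{eq:par} and the choice of $\ell$, we have $2^\ell m>5\ell t>m+\ell T$. So some nonzero family $c$ has $\cR(h_0)$. Choose $\bb^*\in\Omega$ with $c_{\bb^*}\neq0$.

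For $i=1,\dots,\ell$ in turn, apply Claim~\ref{cl:1}, then Claim~\ref{cl:2} a total of $\mu$ times, then Claim~\ref{cl:3} with $b=b_i^*$, and finally Claim~\ref{cl:4}. Each round turns a family with $\cR(h)$ into a family with $\cR(h-(2\ell+5)\mu)$. It multiplies the entries by nonzero constants and discards those with $b_i\neq b_i^*$. Since $h_0-\ell(2\ell+5)\mu\geq\ell^2\mu\geq1$, we end with a family that has $\cR(1)$ and has exactly one nonzero entry, namely the one at $\bb^*$. Taking $Q=1$ gives a contradiction.
\end{proof}

\section{Proof of the main results}

We prove Theorems~\ref{thm:add} and~\ref{thm:mult} together. In the additive case, let $(\Gamma,\circ)=(\F_p,+)$ and $S=G$, and put $\alpha(a)=a$ and $g(a)=1$. In the multiplicative case, let $(\Gamma,\circ)=(\F_p^*,\cdot)$ and $S=(G+\lambda)\setminus\{0\}$, and put $\alpha(a)=-\lambda/a$ and $g(a)=1/a$. In both cases $\alpha$ is injective, and for $a,b\in\Gamma$,
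\begin{equation}\label{eq:dict}
a\circ b\in S\iff\alpha(a)+b\in g(a)G\iff(\alpha(a)+b)^t=g(a)^t.
\end{equation}
We write $1_\Gamma$ for the identity of $\Gamma$ and $\bar a$ for the inverse of $a$ in $\Gamma$. From now on, a pair $(a,b)$ is \emph{bad} if $a\circ b\notin S$. Since $\Gamma$ is commutative, \eqref{eq:dict} and Proposition~\ref{prop:key} give the following, whichever of the two sets is larger.

\begin{cor}\label{cor:rect}
Let $\eta\in(0,1]$. If $X,Y\subset\Gamma$ satisfy $|X|,|Y|\geq N_0(\eta)$ and $|X||Y|\geq\eta t$, then $X\times Y$ contains at least $\delta(\eta)|X||Y|$ bad pairs.
\end{cor}

The next lemma handles sets of bounded size. For $B\subset\Gamma$, write
\[
N(B)=\{x\in\Gamma: x\circ b\in S\text{ for all }b\in B\}.
\]

\begin{lem}\label{lem:small}
If $B\subset\Gamma$ and $|B|=j\geq2$, then
\[
|N(B)\circ B|\leq\Big(\frac2k-\frac1{k^2}\Big)t+O(j^2t^{3/4}),
\]
with an absolute implied constant. If $B=\{1_\Gamma,\gamma\}$ with $\gamma\neq\bar\gamma$, then this holds with equality.
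\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:N}
|N(B)|=k^{1-j}t+O(jt^{3/4}).
\end{equation}
By \eqref{eq:dict}, an element $x\in\Gamma$ lies in $N(B)$ exactly when $x+\alpha(b)\in g(b)G$ for all $b\in B$.

Suppose that $t\geq p^{2/3}$. Detecting these conditions by the characters of order dividing $k$ and applying Weil's bound \cite[Theorem 5.41]{LN}, we find $|N(B)|=p/k^j+O(j\sqrt p)$. This gives \eqref{eq:N}.

Suppose that $t<p^{2/3}$. For $g_1,g_2,g_3\in\F_p^*$, the equation $g_1x_1-g_2x_2=g_3$ has $O(t^{2/3}+t^2/p)$ solutions $(x_1,x_2)\in G^2$; see \cite[Corollary 2]{CZ}, which extends a bound of Garcia and Voloch \cite{GV}. Using just two of our conditions, we get $|N(B)|=O(t^{2/3})$. Also $k^{1-j}t\leq t^2/(p-1)=O(t^{1/2})$, so \eqref{eq:N} holds again.

If $j\geq3$, then $jk^{1-j}\leq3/k^2\leq2/k-1/k^2$, and the lemma follows from \eqref{eq:N} and the bound $|N(B)\circ B|\leq j|N(B)|$. If $B=\{b_1,b_2\}$, put $\gamma=b_1\circ\bar b_2$. Then
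\[
N(B)\circ B=N(\{1_\Gamma,\gamma\})\cup N(\{1_\Gamma,\bar\gamma\}).
\]
By \eqref{eq:N} and inclusion--exclusion, this set has size $(2/k-1/k^2)t+O(t^{3/4})$ if $\gamma\neq\bar\gamma$, and size $t/k+O(t^{3/4})$ otherwise.
\end{proof}

As $N(B)\circ B\subset S$, the case of equality shows that the constants in our results are optimal.

\begin{proof}[Proof of Theorems~\ref{thm:add} and~\ref{thm:mult}]
We may assume that $\varepsilon\leq1$ and $|A|\geq|B|$. We may also assume that $|A||B|\geq\varepsilon t$, since $|A\circ B|\leq|A||B|$. Throughout, $t$ is large in terms of $\varepsilon$.

First suppose that (i) holds with the constant
\[
\delta_0=\min\Big\{\frac{\delta(\varepsilon)}2,\ \frac{\varepsilon}{4N_0(\varepsilon)^2}\Big\}.
\]
Corollary~\ref{cor:rect} forces $|B|<N_0(\varepsilon)$. Each element of $A\setminus N(B)$ lies in a bad pair, so
\[
|A\setminus N(B)|\leq\delta_0|A||B|\leq|A|/2.
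\]
Hence $|A|\leq2|N(B)|\leq2t$, and
\[
|A\circ B|\leq|N(B)\circ B|+\delta_0|A||B|^2\leq|N(B)\circ B|+\frac{\varepsilon t}2.
\]
Lemma~\ref{lem:small} now gives the desired bound.

Next suppose that (ii) holds. That is, the set $E=(A\circ B)\setminus S$ satisfies $|E|\leq\delta t^{2/3}$, where $\delta\leq\delta_0$ will be chosen below. There are at most $|E||B|$ bad pairs, so if $|A|\geq t^{2/3}$ we are back in the first case. We may therefore assume that
\[
\varepsilon t^{1/3}\leq|B|\leq|A|<t^{2/3}.
\]
We will show that $|A\circ B|\leq\varepsilon t$ by counting paths of length three, as in the proof of the Balog--Szemer\'edi--Gowers theorem in \cite{SSV}.

Put $\delta_1=\delta(\varepsilon/3)$ and $\delta_2=\delta(\delta_1^2\varepsilon)$. Let $A_0$ be the set of $a\in A$ lying in fewer than $\delta_1|B|$ bad pairs of $A\times B$, and let $B_0$ be the set of $b\in B$ lying in fewer than $\delta_1|A|$ of them. Applying Corollary~\ref{cor:rect} to $A_0\times B$, we see that $|A_0|<N_0(\varepsilon/3)$ or $|A_0||B|<\varepsilon t/3$. Since $|B|<t^{2/3}$, the latter inequality holds in either case. In the same way, $|A||B_0|<\varepsilon t/3$.

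Now let $a\in A\setminus A_0$ and $b\in B\setminus B_0$, and put
\[
X=\{a'\in A: a'\circ b\in E\},\qquad Y=\{b'\in B: a\circ b'\in E\}.
\]
Both sets have at least $\delta_1\varepsilon t^{1/3}$ elements, and $|X||Y|\geq\delta_1^2\varepsilon t$. By Corollary~\ref{cor:rect}, there are at least $\delta_2\delta_1^2\varepsilon t$ bad pairs $(a',b')\in X\times Y$. They give distinct triples
\[
(e_1,e_2,e_3)=(a\circ b',\,a'\circ b',\,a'\circ b)\in E^3,
\]
each of which satisfies $e_1\circ\bar e_2\circ e_3=a\circ b$. Different values of $a\circ b$ thus give disjoint sets of triples, and so
\[
|(A\setminus A_0)\circ(B\setminus B_0)|\leq\frac{|E|^3}{\delta_2\delta_1^2\varepsilon t}\leq\frac{\delta^3t}{\delta_2\delta_1^2\varepsilon}.
\]
Choose $\delta$ so small that the right-hand side is at most $\varepsilon t/3$. Adding the contributions of $A_0\circ B$ and $A\circ B_0$ gives $|A\circ B|\leq\varepsilon t$, which completes the proof.
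\end{proof}

\end{document}
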